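\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conrad}{Conrad's Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{On isolated Conradian orderings and real characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of two theorems of Rivas: the space of
Conradian orderings of a group is finite or has no isolated point, and the
groups for which it is finite are described by their rational series. Both
follow from one observation: if a Conradian ordering is isolated, then each
of its nontrivial convex subgroups has only one nonzero homomorphism to $\R$,
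up to scaling. The only substantial result on ordered groups that we use is
Conrad's theorem.
\end{abstract}

\section*{Introduction}

By H\"older's theorem, Archimedean ordered groups are subgroups of the real
line. Conrad \cite{conrad} identified the left-ordered groups that are built
from such pieces. A left-invariant total ordering $\preceq$ of a group $G$ is
\emph{Conradian}, or a \emph{$C$-ordering}, if for all $f,g\succ 1$ there is
$k\geq 1$ with $fg^k\succ g$. For $g\neq 1$, let $C^g$ be the smallest convex
subgroup containing $g$, and let $C_g$ be the largest one that omits $g$. We
use Conrad's result in the following form (see \cite[Theorem 4.1]{conrad} or
\cite[Chapter 9]{CR}).

\begin{conrad}
For every $C$-ordering and every $g\neq 1$, there is a non-decreasing
homomorphism $\tau_g\colon C^g\to\R$ with kernel $C_g$.
\end{conrad}

The $C$-orderings of $G$ form a compact space $\CO(G)$, described in
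\S\ref{spaces}. Linnell \cite{linnell} proved that no group has a countably
infinite set of left-orderings. For $C$-orderings, Rivas \cite{rivas} obtained
the following stronger statement. As everywhere below, $G$ may have any
cardinality.

\begin{thmA}[Rivas]
If $\CO(G)$ is infinite, then it has no isolated point and it is uncountable.
\end{thmA}

He also determined when the space is finite, in analogy with Tararin's theorem
for left-orderings \cite[\S 5.2]{KM}. A \emph{rational series} of length $n$
is a chain
\[
\{1\}=G_0\lhd G_1\lhd\dots\lhd G_n=G
\]
in which every $G_i/G_{i-1}$ is isomorphic to a nonzero subgroup of $\Q$. It
is \emph{normal} if every $G_i$ is normal in $G$.

\begin{thmB}[Rivas]
If $\CO(G)$ is finite and nonempty, then $G$ has exactly one rational series.
This series is normal, and none of its quotients $G_{i+2}/G_i$ is Abelian.
Conversely, a group that has a normal rational series of length $n$ with no
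Abelian quotient $G_{i+2}/G_i$ has exactly $2^n$ $C$-orderings.
\end{thmB}

The purpose of this note is to give a simpler proof of both theorems. The proof
in \cite{rivas} treats the rank of the quotients, the uniqueness and normality
of the series, and the non-Abelian condition separately. The first and the last
rest on the absence of isolated orderings on Abelian groups of higher rank
\cite{sikora,clay}. Uniqueness rests on a lemma about intersections of
relatively convex subgroups, which is derived from the theory of crossings
\cite{crossings}. Theorem~A then takes a further induction, which compares the
series with its conjugates. Later accounts are \cite{thesis} and
\cite[\S 3.2.6]{DNR}, and Ch\'ercoles Cuesta \cite{chercoles} has adapted the
ideas of \cite{rivas} to preorders.

We replace these steps by a single one. Suppose that a finite set $F$ of
positive elements isolates a $C$-ordering, and let $\varphi$ be a homomorphism
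from a convex subgroup to $\R$. After a possible change of sign, we subtract
from $\varphi$ the largest multiple of the Conrad homomorphism that leaves it
nonnegative on $F$. Isolation forces the difference to be zero
(Proposition~\ref{key}). The rank condition, uniqueness, normality and the
non-Abelian condition are all immediate from this.

Several ingredients are borrowed. Changing an ordering on a convex subgroup is
a standard construction; see \cite[\S 1.3]{thompson}. From \cite{rivas} we take
the idea of reversing a convex jump to see that there are only finitely many,
and that of using Conrad homomorphisms to count the orderings. Perturbing a
homomorphism to $\R$ while keeping finitely many signs is familiar from the
Abelian case \cite{sikora}; Poulin and Wr\'obel \cite[Corollary 2.5]{PW} do it
to Conrad homomorphisms for another purpose. What we have not found in earlier
work is Proposition~\ref{key} and its use as the common source of Theorems A
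and B.

\section{Preliminaries}

\subsection{Spaces of orderings}\label{spaces}

We identify a left-ordering with its \emph{positive cone}
$P=\{g\mid g\succ 1\}$. Positive cones are exactly the subsemigroups $P$ with
$G=P\sqcup\{1\}\sqcup P^{-1}$, and they form a closed subset of the compact
Hausdorff space $\{0,1\}^G$. We give $\CO(G)$ the subspace topology. Thus
$P\in\CO(G)$ is isolated if and only if some finite set $F\subset P$ lies in no
other $C$-ordering. In this case we say that $F$ \emph{isolates} $P$.

A subgroup is \emph{convex} if it contains every element lying between two of
its elements. Convex subgroups form a chain under inclusion. They are also
\emph{closed under roots}: if $x^k$ lies in a convex subgroup for some
$k\geq1$, then so does $x$, which is between $1$ and $x^k$.

A \emph{character} of a group $H$ is an element of the real vector space
$\Hom(H,\R)$. A character of a subgroup $H$ of $(G,P)$ is \emph{monotone} if it
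is nonnegative on $P\cap H$, or equivalently, if it is non-decreasing. The
kernel of a monotone character of $H$ is convex in $H$.

The next lemma is known. The exponent $2$ is due to Jim\'enez and Navas
\cite{jimenez,navas}, and the computation below is the one used in
\cite{navas} to order locally indicable groups.

\begin{lem}\label{local}
For a left-ordering $P$ of $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is Conradian;
\item[(ii)] every nontrivial finitely generated subgroup has a nonzero monotone
character;
\item[(iii)] $g^{-1}fg^2\in P$ for all $f,g\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (i). Let $L\neq\{1\}$ be generated by a finite symmetric set, and let
$g$ be the largest element of that set. Then $L\subset C^g$, and $\tau_g|_L$ is
monotone and nonzero. Assume (ii), let $f,g\in P$, and let $\lambda$ be a
nonzero monotone character of $\langle f,g\rangle$. Then
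$\lambda(g^{-1}fg^2)=\lambda(f)+\lambda(g)>0$, which gives (iii). Clearly (iii)
implies (i).
\end{proof}

Condition (iii) is closed, so $\CO(G)$ is compact.

\subsection{From characters to Conradian orderings}

We modify orderings in only one way: on a convex subgroup, we let a character
decide the signs wherever it does not vanish.

\begin{lem}\label{surgery}
Let $P$ be a $C$-ordering of $G$, let $H$ be a convex subgroup, and let
$\varphi$ be any character of $H$. Then
\[
P_\varphi=(P\setminus H)\ \cup\ \{h\in H\mid\varphi(h)>0\}\ \cup\
(P\cap\ker\varphi)
\]
is a $C$-ordering of $G$.
\end{lem}

\begin{proof}
The last two sets together form a positive cone of $H$, and
$G=P_\varphi\sqcup\{1\}\sqcup P_\varphi^{-1}$. Let $x,y\in P\setminus H$ and
$h\in H$. By convexity, $x$ lies above $H$ and $x^{-1}$ lies below it. Hence
$xy\succ x$, $hx\succ hh^{-1}=1$ and $xh\succ xx^{-1}=1$, and all three
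products belong to $P\setminus H$. So $P_\varphi$ is a positive cone.

We check condition (ii) of Lemma~\ref{local}. Let $L\neq\{1\}$ be finitely
generated, and let $\lambda$ be a nonzero $P$-monotone character of $L$. If
$L\not\subset H$, then $L\cap H$ is bounded above in $L$, so
$\lambda(L\cap H)$ is a bounded subgroup of $\R$ and is zero. As $P$ and
$P_\varphi$ agree outside $H$, the character $\lambda$ is
$P_\varphi$-monotone. The same holds if $L\subset\ker\varphi$, because the two
orderings then agree on $L$. In the remaining case, $\varphi|_L$ is a nonzero
$P_\varphi$-monotone character.
\end{proof}

\section{Proof of Theorem B}

Call a series $\{1\}=G_0\lhd G_1\lhd\dots\lhd G_n=G$ \emph{tight} if, for
$1\leq i\leq n$, there is a nonzero character $\tau_i$ of $G_i$ such that
\[
\ker\tau_i=G_{i-1}\qquad\text{and}\qquad\Hom(G_i,\R)=\R\,\tau_i .
\]

\subsection{On groups with an isolated $C$-ordering}

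\begin{prop}\label{key}
If a finite set $F$ isolates a $C$-ordering $P$ of $G$, then the convex
subgroups of $P$ form a tight series of length at most $|F|$.
\end{prop}

\begin{proof}
We use isolation only through the following fact.
\begin{itemize}
\item[$(*)$] \emph{If a character $\varphi$ of a convex subgroup $H$ is
nonnegative on $F\cap H$, then it is monotone.}
\end{itemize}
Indeed, the $C$-ordering $P_\varphi$ of Lemma~\ref{surgery} contains $F$, so it
equals $P$.

Let $g\neq1$. Since $-\tau_g$ is not monotone, $(*)$ provides some $f\in F$ in
$C^g\setminus C_g$, and then $C^g=C^f$. Every nontrivial convex subgroup is a
union of groups $C^g$, so it is one of the groups $C^f$ with $f\in F$. The
convex subgroups therefore form a finite chain
$\{1\}=G_0\subsetneq\dots\subsetneq G_n=G$ with $n\leq|F|$, and each set
$F_i=F\cap(G_i\setminus G_{i-1})$ is nonempty. Conrad's Theorem gives a
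monotone character $\tau_i$ of $G_i$ with kernel $G_{i-1}$. Note that
$\tau_i>0$ on $F_i$.

We show by induction on $i$ that every character $\varphi$ of $G_i$ is a
multiple of $\tau_i$. The restriction of $\varphi$ to $G_{i-1}$ is zero if
$i=1$, and is a multiple of $\tau_{i-1}$ if $i>1$. Replacing $\varphi$ by
$-\varphi$ if necessary, we may thus assume that $\varphi\geq0$ on
$F\cap G_{i-1}$. Put
\[
c=\min_{f\in F_i}\frac{\varphi(f)}{\tau_i(f)},\qquad \chi=\varphi-c\,\tau_i .
\]
Then $\chi$ equals $\varphi$ on $G_{i-1}$ and is nonnegative on $F_i$, so it is
monotone by $(*)$. Its kernel is therefore a convex subgroup. This kernel
contains an element of $F_i$, namely one at which the minimum is attained, so
it is all of $G_i$. Hence $\varphi=c\,\tau_i$.
\end{proof}

\begin{lem}\label{structure}
A tight series of $G$ is rational, and it is the only rational series of $G$.
It is normal, and none of its quotients $G_{i+2}/G_i$ is Abelian.
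\end{lem}

\begin{proof}
A torsion-free Abelian group $A$ of rank at least $2$ has two linearly
independent characters, given by coordinates on $A\otimes\Q$. So no $G_i$ has
such a quotient. Hence $G_i/G_{i-1}\cong\tau_i(G_i)$ has rank $1$. Likewise
$G_{i+2}$ has no Abelian quotient with kernel $G_i$, as that quotient would be
torsion-free of rank $2$.

Suppose $n\geq1$. In any rational series of $G$, the last proper term is the
kernel of a nonzero character of $G$, so it equals $G_{n-1}$. Uniqueness
follows by induction on $n$. Since conjugates of a rational series are
rational series, the series is normal.
\end{proof}

If $\CO(G)$ is finite and nonempty, its points are isolated. Thus
Proposition~\ref{key} and Lemma~\ref{structure} prove the first half of
Theorem~B.

\subsection{On groups with a normal rational series}

The second half of Theorem~B is the combination of the next two statements.

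\begin{lem}\label{converse}
A normal rational series with no Abelian quotient $G_{i+2}/G_i$ is tight.
\end{lem}

\begin{proof}
Choose $\tau_i\colon G_i\to\Q$ with kernel $G_{i-1}$. We show by induction on
$i$ that every character $\varphi$ of $G_i$ is a multiple of $\tau_i$. If
$\varphi$ vanishes on $G_{i-1}$, this holds because $G_i/G_{i-1}$ has rank $1$.
Otherwise $i\geq2$, and $\varphi|_{G_{i-1}}$ is a nonzero multiple of
$\tau_{i-1}$. Then $(\tau_i,\varphi)\colon G_i\to\R^2$ has kernel $G_{i-2}$, so
$G_i/G_{i-2}$ is Abelian, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{count}
A group with a tight series of length $n$ has exactly $2^n$ $C$-orderings.
\end{prop}

\begin{proof}
For $\varepsilon\in\{\pm1\}^n$, let
\[
P^\varepsilon=\bigcup_{i=1}^n\{x\in G_i\mid\varepsilon_i\tau_i(x)>0\}.
\]
These lexicographic cones are pairwise distinct. They are Conradian by
Lemma~\ref{local}: if $L\neq\{1\}$ is a subgroup and $i$ is least with
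$L\subset G_i$, then $\varepsilon_i\tau_i|_L$ is nonzero and monotone.

We prove by induction on $n$ that every $C$-ordering $P$ is of this form. The
case $n=0$ is trivial. For $n\geq1$, choose $a_i\in G_i\setminus G_{i-1}$, and
let $g$ be the $P$-largest of $a_1^{\pm1},\dots,a_n^{\pm1}$. The $P$-convex
subgroup $C^g$ contains every $a_i$. By Lemma~\ref{structure}, each element of
$G_i$ has a positive power in $\langle a_i\rangle G_{i-1}$. Since $C^g$ is
closed under roots, it contains $G_1,G_2,\dots,G_n$ in turn.

So $\tau_g$ is a nonzero $P$-monotone character of the whole group $G$. By
tightness, it is a positive multiple of $\varepsilon_n\tau_n$ for some sign
$\varepsilon_n$. Consequently
$P\setminus G_{n-1}=\{x\in G\mid\varepsilon_n\tau_n(x)>0\}$, and the induction
hypothesis applies to the $C$-ordering $P\cap G_{n-1}$ of $G_{n-1}$.
\end{proof}

\section{Proof of Theorem A}

If a finite set $F$ isolates a point of $\CO(G)$, then Propositions~\ref{key}
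and~\ref{count} give
\[
|\CO(G)|\leq 2^{|F|}.
\]
Therefore, if $\CO(G)$ is infinite, it has no isolated point. Being compact and
Hausdorff, it is then uncountable by Baire's theorem. \qed

\section{Two examples}

A tight series, if it exists, can be computed from the top down: check that the
characters form a line, pass to their common kernel, and repeat.

\subsection{The Baumslag--Solitar group}

Every character of
$B(1,2)=\langle a,b\mid bab^{-1}=a^2\rangle\cong\Z[\frac12]\rtimes\Z$ vanishes
on $a$. So the characters form a line, and their common kernel is the rank-one
group $\Z[\frac12]$. The series $\{1\}\lhd\Z[\frac12]\lhd B(1,2)$ is thus
tight, and we recover the count of four $C$-orderings made in \cite{rivas}.

\subsection{A group for which the process stops}

Let $G=\Z^2\rtimes_A\Z$, where $A\in\mathrm{SL}_2(\Z)$ is hyperbolic. This
group has a rational series, so it is $C$-orderable by the lexicographic
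construction above. Its characters vanish on the finite-index subgroup
$(A-I)\Z^2$ of $\Z^2$, hence on $\Z^2$, so they again form a line. However,
their common kernel $\Z^2$ has two independent characters. Thus $G$ has no
tight series and, by Proposition~\ref{key}, no isolated $C$-ordering. As $G$ is
countable, $\CO(G)$ is a Cantor set.

\end{document}
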